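# Spontaneously generated waves and obstacles to integrability for general localized solutions of the KdV equation

Claude

*Autonomous unpublished manuscript*

**Abstract**

The obstacle to asymptotic integrability of the perturbed KdV equation couples the solution $u$ to a second wave, $u_s=\partial_x(3u+u_{xx}/u)$. Veksler and Zarmi showed that, for a two-soliton solution, $u_s$ is a pair of solitons of opposite signs. Here its long-time form is derived for any number of solitons, with or without radiation. An exact $N$-soliton solution with generic wave numbers $k_1<\dots<k_N$ generates between $N$ and $2N-2$ solitons, according to an explicit rule. For initial data that decay faster than any exponential the outcome is different. Under a nondegeneracy condition, one generated soliton follows the $j$-th KdV soliton, and its wave number is $k_j+\max(k_{j-1},k_j/2)$. The solitons with difference wave numbers disappear, and the radiation creates solitons of a new kind. We also find the sharp decay of the data that guarantees a soliton with a sum wave number, and the exact rate at which the obstacle decays along each KdV soliton.

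PACS 02.30.Ik, 02.30.Mv, 05.45.Yv

Key words: Obstacles to integrability; Spontaneously generated waves; Soliton tails; Long-time asymptotics; KdV equation.

&nbsp;

Weakly nonlinear waves in fluids and plasmas are described, to lowest order, by integrable equations such as the Burgers and KdV equations. The corrections to these equations can be simplified by a near-identity change of variable, but only up to a point. The terms that resist this procedure are the obstacles to asymptotic integrability. They first occur in second order for the KdV equation [1, 2], and in first order for the Burgers equation [3].

In [4], Veksler and Zarmi expressed these obstacles as couplings between the solution and a "spontaneously generated" wave. For the KdV two-soliton solution, they found that this wave separates into two solitons, whose wave numbers are the sum and the difference of the original ones, and whose signs are exchanged in the collision. They regarded the extension to more solitons as obvious and did not carry it out. Solutions that contain radiation were not considered. The later study of such couplings in [5] also concerns exact multiple-soliton solutions.

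The generated wave is a quotient, and it lives between the KdV solitons, where $u$ is exponentially small. The classical theorems on the emergence of solitons [6-8] have absolute error bounds, which do not control such a quotient. The exponentially small regions have been studied by formal methods. The saddle-point tail of a solution without solitons appears in [9]. Kessler and Schiff [10] argued from the linearized equation that a soliton born from rapidly decaying data has its forward tail cut off, whereas in an exact multiple-soliton solution the slowest tail prevails far away. Leach [11] applied matched expansions to reflectionless $\mathrm{sech}^2$ data. The cut-off described in [10] is the mechanism behind points *(ii)* and *(iii)* below.

This note derives asymptotics with a small *relative* error for the nonlinear equation, and uses them to prove the following points:

*(i)* A generic $N$-soliton solution generates $N$ solitons, plus one more for each $2\le m\le N-1$ with $k_{m+1}-k_m>k_1$. All of them change sign in the collision;

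*(ii)* For data that decay faster than any exponential, one generated soliton follows each KdV soliton, subject to an explicit nondegeneracy condition. Its wave number is $k_{j-1}+k_j$ if $k_j\le2k_{j-1}$. Otherwise it is created by the radiation, has wave number $3k_j/2$, and acquires a logarithmic lag;

*(iii)* Such data generate no solitons with difference wave numbers. The pair found in [4] is therefore destroyed by an arbitrarily small change of the data;

*(iv)* If $k_j<2k_{j-1}$, the soliton with wave number $k_{j-1}+k_j$ is present whenever the data decay like $e^{-2\beta x}$ with $\beta>k_j-k_{j-1}$. This threshold is sharp;

*(v)* Along each KdV soliton, the obstacle is a bilinear coupling of that soliton to an explicit linear wave. This gives its exact exponential decay rate.

The Burgers equation, $u_t=2uu_x+u_{xx}$, shows the underlying principle in its simplest form. Its generated wave is $G_2/G_1$, with $G_1=u$ and $G_2=u^2+u_x$ [4]. The substitution $u=\varphi_x/\varphi$, $\varphi_t=\varphi_{xx}$, turns this wave into $\varphi_{xx}/\varphi_x$. If $\varphi_x$ is a sum of exponentials, the quotient is nearly constant where one of them dominates, and has a front where two of them are comparable. We shall see that the KdV wave is governed by a similar competition.

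We write the KdV equation with the direction of time opposite to that of [4], so that solitons move to the right:

$$u_t+6uu_x+u_{xxx}=0 . \tag{1}$$

Now $G_1=u$ and $G_2=3u^2+u_{xx}$. Define

$$V=\frac{G_2}{G_1}=3u+\frac{u_{xx}}{u},\qquad u_s=\partial_xV,\qquad R_{21}=G_1\partial_xG_2-G_2\partial_xG_1=u^2u_s . \tag{2}$$

The generated wave is $u_s$, and the second-order obstacle is $uR_{21}$ [4]. If $u$ is small and proportional to $e^{-2ay}+e^{-2by}$, with $a>b$, then $V$ passes from $4a^2$ to $4b^2$, and its derivative is

$$Q_{a,b}(y)=2(b^2-a^2)(a-b)\,\mathrm{sech}^2\{(a-b)y\} . \tag{3}$$

We call $a-b$ the wave number of this soliton. If the two exponentials have opposite signs, $\mathrm{sech}^2$ is replaced by $-\mathrm{csch}^2$. We denote this singular soliton by $\tilde Q_{a,b}$.

The initial value $u_0\not\equiv0$ is a real Schwartz function. We say that it has *rate* $\beta$, $0<\beta\le\infty$, if $u_0=O(e^{-2\beta'x})$ as $x\to+\infty$ for every $\beta'<\beta$.

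We need the following standard facts [8, 12]. The equation $f''+u_0f=\kappa^2f$ has Jost solutions $f_\pm\sim e^{\mp\kappa x}$ ($x\to\pm\infty$). It has finitely many bound states, $0<k_1<\dots<k_N$, with norming constants $c_j=\|f_+(\cdot,k_j)\|^{-2}$. The transmission and reflection coefficients obey

$$\mathcal T(\kappa)f_-(x,\kappa)=f_+(x,-\kappa)+r(\kappa)f_+(x,\kappa),\qquad \mathrm{Re}\,\kappa=0 . \tag{4}$$

For fixed $x$, the function $e^{-\kappa x}\mathcal Tf_-$ is meromorphic in $\mathrm{Re}\,\kappa>0$, continuous up to the boundary, and bounded away from its poles. The poles of $\mathcal Tf_-$ are simple, lie at the $k_j$, and have residues $c_jf_+(x,k_j)$. The solution of Eq. (1) is given by Dyson's formula (see [13]):

$$u=2\partial_x^2\ln\tau,\qquad \tau=\det(1+F),\qquad \theta(\kappa)=8\kappa^3t-2\kappa x . \tag{5}$$

Here $F$ is the operator on $L^2(0,\infty)$ with kernel

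$$F(z,z')=\sum_jc_je^{\theta(k_j)-k_j(z+z')}+\frac1{2\pi i}\int_{-i\infty}^{i\infty}r(\kappa)\,e^{\theta(\kappa)-\kappa(z+z')}\,d\kappa . \tag{6}$$

The exact $N$-soliton solutions are those with $r\equiv0$. They have rate $k_1$.

For data of rate $\beta$, the reflection coefficient can be continued. Indeed, $\chi=e^{\kappa x}f_+$ obeys

$$\chi(x)=1-\int_x^\infty\frac{1-e^{-2\kappa(z-x)}}{2\kappa}\,u_0(z)\chi(z)\,dz .$$

For $\mathrm{Re}\,\kappa\ge-\beta'$, with $0<\beta'<\beta$, the fraction is bounded by $(z-x)e^{2\beta'(z-x)}$. For large $x$, iteration therefore gives a holomorphic $\chi$ with $|\chi-1|\le\frac12$. Solving Eq. (4) for $r$ at such an $x$, one finds that $r$ is meromorphic in $0<\mathrm{Re}\,\kappa<\beta$ and real on the real axis. Its poles are the $k_j<\beta$, with residues $c_j$. Away from them it is bounded in each strip $0\le\mathrm{Re}\,\kappa\le\beta'$.

Put $k_0=0$, $k_{N+1}=\infty$, and

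$$A(\kappa,k)=\left(\frac{\kappa-k}{\kappa+k}\right)^2,\qquad \gamma_j=\frac{c_j}{2k_j}\prod_{l>j}A(k_j,k_l),\qquad x_j=4k_j^2t+\frac{\ln\gamma_j}{2k_j} . \tag{7}$$

The $j$-th emerging soliton is $U_j=2k_j^2\,\mathrm{sech}^2\{k_j(x-x_j)\}$.

Limits will be taken along arbitrary sequences of real points $(x,t)$ with $t\to\infty$ and $x/t\to12s^2>0$. By compactness, a limit established along all such sequences is uniform in closed sectors. Estimates will be uniform under bounded complex shifts $x\to x+y$. Hence, by Cauchy's formula, they may be differentiated. For real $\kappa$,

$$e^{\theta(\kappa)}=e^{-8t\Phi(\kappa)+o(t)},\qquad \Phi(\kappa)=\kappa(3s^2-\kappa^2) . \tag{8}$$

On $\kappa>0$, the function $\Phi$ is strictly concave and has its maximum at $s$.

Fix $m$ by $k_m^2\le3s^2<k_{m+1}^2$. If the first inequality is strict, we say that the sequence lies in *gap* $m$. Define

$$g_j=\Bigg[\frac{c_j}{2k_j}\,e^{\theta(k_j)}\prod_{l>m,\;l\ne j}A(k_j,k_l)\Bigg]^{\pm1},\qquad \kappa_j=\pm k_j , \tag{9}$$

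with the upper sign for $j\le m$ and the lower sign for $j>m$. Then $g_j$ is a positive multiple of $e^{\theta(\kappa_j)}$, and $\Phi(\kappa_j)=k_j|3s^2-k_j^2|$.

Choose $\eta$, different from all $k_j$, with $0<\eta<\min(\beta,\sqrt3\,s)$. Set $B(\kappa)=\prod_{l>m}A(\kappa,k_l)$ and $h=4\kappa rB$, and let

$$H=\sum_{j\le m,\;k_j>\eta}8k_j^2g_j+\frac1{2\pi i}\int_{\mathrm{Re}\,\kappa=\eta}h\,e^{\theta}d\kappa,\qquad W=H+\sum_{j>m}8k_j^2g_j . \tag{10}$$

For $j\le m$ and $k_j<\beta$, the residue of $he^\theta$ at $k_j$ is $8k_j^2g_j$. Hence $H$ does not depend on $\eta$. Finally, let

$$\rho=e^{\theta(\eta)}+\sum_{k_j>\eta}g_j ,$$

where $g_m$ is left out if $3s^2=k_m^2$. By Eq. (8), $\rho$ is exponentially small.

**Lemma 1.** *(a) In gap $m$, $u=W+O(\rho^2)$.*

*(b) If $3s^2=k_m^2$, then $u=U_m+O(\rho)$ near the real axis, $V\to4k_m^2$, and $u_s\to0$. If, in addition, $x-x_m$ is bounded, then*

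$$R_{21}=\partial_x\big[\,U_m\,(\partial_x+2k_m)^2W\,\big]+O(\rho^2) . \tag{11}$$

*If $r\equiv0$, these statements hold with all $j$ retained and with the integral and $e^{\theta(\eta)}$ omitted. The limit of $x/t$ may then also be zero, negative or infinite.*

*Proof.* On the line $\kappa=\eta+i\xi$ one has $|e^{\theta(\kappa)}|=e^{\theta(\eta)}e^{-24\eta t\xi^2}$. Move the integral in Eq. (6) to this line. (Such deformations of Dyson's formula are used in [13, 14].) The connecting segments contribute $O(\xi^{-2})$, and the residues absorb exactly the discrete terms with $k_j<\eta$.

What remains is a measure $\mu$, made of the masses $c_j$ at the $k_j>\eta$ and of $r\,d\kappa/2\pi i$ on the line. The operator $F$ is now an absolutely convergent integral of rank-one operators, so that

$$\tau=\sum_{n\ge0}\frac1{n!}\int\det\left[\frac1{\zeta_p+\zeta_q}\right]_{p,q=1}^n\;\prod_{p=1}^ne^{\theta(\zeta_p)}d\mu(\zeta_p) .$$

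The Cauchy determinant equals $\prod_p(2\zeta_p)^{-1}\prod_{p<q}A(\zeta_p,\zeta_q)$. It is also a determinant of scalar products of the functions $e^{-\zeta_pz}$ and their conjugates, and is therefore bounded by $(2\eta)^{-n}$. In addition, $|A(\kappa,k_j)|\le1$ for $\mathrm{Re}\,\kappa>0$.

Group the terms according to the set of discrete indices that occur. Label this set by its symmetric difference $E$ with $\{m+1,\dots,N\}$. Divide by the purely discrete term with $E=\emptyset$; it is the exponential of a linear function of $x$, and does not affect $u$. As $A(\kappa,-k)=1/A(\kappa,k)$, the quotient is

$$\tilde\tau=\sum_E\;\prod_{j\in E}g_j\prod_{\substack{i,j\in E\\ i<j}}A(\kappa_i,\kappa_j)\left[1+\frac1{2\pi i}\int_{\mathrm{Re}\,\kappa=\eta}\frac{rB}{2\kappa}\prod_{j\in E}A(\kappa,\kappa_j)\,e^\theta d\kappa+O\big(e^{2\theta(\eta)}\big)\right] . \tag{12}$$

Each integral is $O(e^{\theta(\eta)})$. If $r\equiv0$, no deformation is needed and every square bracket equals 1.

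In a gap, $\ln\tilde\tau$ equals $\sum g_j$ plus the integral with $E=\emptyset$, up to $O(\rho^2)$. Applying $2\partial_x^2$ gives *(a)*.

In case *(b)*, $|1+g_m|\ge\max(1,|g_m|)$ for $|\mathrm{Im}\,y|\le\pi/4k_m$. Hence $\tilde\tau=(1+g_m)(1+O(\rho))$, and $u=U_m+O(\rho)$. Now $U_m=e^{o(t)}$, its derivatives are $O(U_m)$, and $V=4k_m^2$ when $u=U_m$. The two limits follow.

To obtain Eq. (11), write $R_{21}=\partial_xP$, where $P=uu_{xx}-u_x^2+u^3$ [5]. With $\Theta=u\tilde\tau^2=2(\tilde\tau\tilde\tau_{xx}-\tilde\tau_x^2)$, one has $P=(\Theta\Theta_{xx}-\Theta_x^2)/\tilde\tau^4$. Abbreviate $g=g_m$ and $k=k_m$. Up to $O(\rho^2)$, Eq. (12) is $1+g$ plus a superposition of terms $p\,(1+A(\kappa,k)g)$, with $p\propto e^{-2\kappa x}$. For one such term, to first order in $p$,

$$\Theta=8k^2g+8p\left[\kappa^2+2(k-\kappa)^2g+A(\kappa,k)\kappa^2g^2\right],$$

$$\Theta\Theta_{xx}-\Theta_x^2=256\,k^2\kappa^2(k-\kappa)^2\,g\,p\,(1+g)^2 .$$

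Since $U_m=8k^2g/(1+g)^2$, this gives $P=U_m(\partial_x+2k)^2(8\kappa^2p)$. The superposition of the terms $8\kappa^2p$ is $W-8k^2g$, and $(\partial_x+2k)g=0$. ∎

We begin with exact multiple-soliton solutions.

**Theorem 1.** *Let $u$ be an $N$-soliton solution, $N\ge2$. As $t\to\infty$, $u_s$ differs by $o(1)$, uniformly in $x\in\mathbb R$, from a sum of solitons $Q_{a,b}$ that move with speeds $4(a^2+ab+b^2)$. The pairs $(a,b)$ are:*

- *in gap $1$: $(k_1,-k_2)$;*
- *in gap $m$, $2\le m\le N-1$, if $k_{m+1}-k_m<k_1$: $(k_m,-k_{m+1})$;*
- *in gap $m$, $2\le m\le N-1$, if $k_{m+1}-k_m>k_1$: both $(k_m,k_1)$ and $(k_1,-k_{m+1})$;*
- *in gap $N$: $(k_N,k_1)$.*

*The soliton with $(a,b)=(\kappa_i,\kappa_l)$ is centered where $k_i^2g_i=k_l^2g_l$. If $k_{m+1}-k_m=k_1$, gap $m$ contains instead one wave of fixed shape, $\partial_x(W_{xx}/W)$, with $W$ reduced to its terms $j=1,m,m+1$. As $t\to-\infty$, the same solitons occur with opposite signs and with shifted centers.*

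*Proof.* By Lemma 1*(b)*, only the gaps contribute. There all terms of $W$ are positive, and $W$ is comparable to $\rho$. Hence $u/W\to1$. With $v=\lim x/4t$, the dominant terms of $W$ are those that minimize $k_j|v-k_j^2|$.

Among $j>m$, the minimum is attained only at $j=m+1$. Among $j\le m$, strict concavity of $\kappa(v-\kappa^2)$ leaves only $j=1$ and $j=m$. In gap $0$, and also for $v=\pm\infty$, the term $j=1$ dominates.

In the other gaps we need the lower envelope of at most three linear functions of $v$, with slopes $k_m$, $k_1$ and $-k_{m+1}$. The lines with slopes $a$ and $b$ cross at $v=a^2+ab+b^2$. Gaps $1$ and $N$ involve only two lines, which cross inside the gap. For $2\le m\le N-1$, the line of slope $k_1$ contributes a segment to the envelope exactly when

$$(k_m^2-k_mk_{m+1}+k_{m+1}^2)-(k_m^2+k_mk_1+k_1^2)=(k_{m+1}+k_1)(k_{m+1}-k_m-k_1)$$

is positive. When this expression vanishes, the three lines meet at one point.

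Along a sequence on which one term dominates, $u_s\to0$. Along a sequence on which exactly two terms have a bounded ratio and dominate the rest, Eq. (3) applies. Three such terms give the wave of fixed shape.

Finally, $u(-x,-t)$ is an $N$-soliton solution with the same $k_j$, and $u_s$ changes sign under this reflection. ∎

For $N=2$ this is the pair found in [4]. For larger $N$, the tail of the slowest soliton can reappear between any two faster neighbors. The number of generated solitons thus depends on the spectrum, and takes every value from $N$ to $2N-2$.

When radiation is present, we need the behavior of $H$.

**Lemma 2.** *Let $s<\beta$ and $\kappa_*=\max(s,k_m)$. Then $|H(x+y)|\le e^{-8t\Phi(\kappa_*)+o(t)}$. Unless $s>k_m$ and $r(s)=0$, one has more precisely*

$$H(x+y)=H(x)\left(e^{-2\kappa_*y}+o(1)\right),\qquad |H(x)|=e^{-8t\Phi(\kappa_*)+o(t)} . \tag{13}$$

*Proof.* If $s<k_m$, take $s<\eta<k_m$. Since $\Phi$ decreases beyond $s$, all terms of Eq. (10) are exponentially small compared with the term $j=m$. Thus

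$$H\sim8k_m^2g_m . \tag{14}$$

For the other two cases put $\sigma=\sqrt{x/12t}$, so that $\sigma\to s$ and

$$\theta(\sigma+i\xi)=-16\sigma^3t-24\sigma t\xi^2-8it\xi^3 .$$

Let $\Psi(x)=\frac1{2\pi i}\int e^\theta d\kappa$, taken along a vertical line in the right half-plane. It equals $(24t)^{-1/3}\mathrm{Ai}\big(2x/(24t)^{1/3}\big)$, and is positive for $x>0$. Suppose that $f$ is holomorphic and polynomially bounded in a vertical strip around $s$. Rescaling $\xi$ by $\sqrt t$ and using dominated convergence, we obtain

$$\frac1{2\pi i}\int_{\mathrm{Re}\,\kappa=\sigma}f\,e^{\theta-2\kappa y}d\kappa=\left(f(s)e^{-2sy}+o(1)\right)\Psi(x),\qquad \Psi\sim\frac{e^{\theta(\sigma)}}{\sqrt{96\pi st}} . \tag{15}$$

If $s>k_m$, take $\eta=\sigma$ and $f=h$. As $B(s)>0$, this proves the claim, and $H$ has the sign of $r(s)$ when $r(s)\neq0$.

If $s=k_m\equiv k$, write $h=\alpha/(\kappa-k)+f$, with $\alpha>0$ and $f$ regular at $k$. Take $\eta$ slightly above $k$. By Eq. (15), $H(x+y)=\alpha M(x+y)+O(\Psi(x))$, where

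$$M(x)=\frac1{2\pi i}\int_{\mathrm{Re}\,\kappa=\eta}\frac{e^\theta\,d\kappa}{\kappa-k}=2\int_0^\infty e^{2kz}\,\Psi(x+z)\,dz .$$

For each fixed $z$, $e^{2kz}\Psi(x+z)/\Psi(x)\to1$. Fatou's lemma gives $M/\Psi\to\infty$. Since $(\partial_x+2k)M=-2\Psi$, we have $e^{2ky}M(x+y)=M(x)+O(\Psi(x))$. This is the first relation in Eq. (13). The second follows from $\Psi\le M\le C_\eta e^{\theta(\eta)}$, which holds for large $t$ and every $\eta>k$. ∎

In the last case we shall also need the size of $H$ for $x=12k^2t+O(1)$. Moving the line onto the pole gives $M=\frac12e^{\theta(k)}$ plus a principal value. The latter is bounded by

$$e^{\theta(k)}\int e^{-24kt\xi^2}(8t\xi^2+C)\,d\xi=O(t^{-1/2})\,e^{\theta(k)} .$$

Hence, for such $x$,

$$H\sim4k_m^2g_m . \tag{16}$$

For $1\le j\le N$, define

$$a_j=\max(k_{j-1},k_j/2),\qquad \nu_j=4(a_j^2-a_jk_j+k_j^2), \tag{17}$$

and put $\nu_0=0$, $\nu_{N+1}=\infty$. Note that $4k_{j-1}^2<\nu_j<4k_j^2$. The positions of the generated solitons will be

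$$X_j=\nu_jt+\frac1{2(k_{j-1}+k_j)}\ln\frac{\gamma_{j-1}\gamma_j\,k_{j-1}^2}{k_j^2}\qquad(k_j<2k_{j-1}), \tag{18}$$

$$X_j=3k_j^2t+\frac1{3k_j}\ln\frac{\gamma_j\,|r(k_j/2)|\prod_{l\ge j}A(k_j/2,k_l)}{16\sqrt{3\pi k_j^3\,t}}\qquad(k_j>2k_{j-1}). \tag{19}$$

If $k_j=2k_{j-1}$, Eq. (18) is used with the argument of the logarithm halved.

Call a speed $12s^2$, with $s<\beta$, *exceptional* if $r(s)=0$ and $k_{j-1}<s\le k_j/2$ for some $1\le j\le N+1$. Unless $r\equiv0$, the exceptional speeds are isolated.

**Theorem 2.** *Let $u_0$ have rate $\beta\le\infty$, and let $I\subset(0,12\beta^2)$ be a compact interval without exceptional speeds. Let $t\to\infty$.*

*(a) If $x/t\to c\in I$ and $\nu_j<c<\nu_{j+1}$, then*

$$V\to\max\left(4k_j^2,\;c/3\right) . \tag{20}$$

*(b) Uniformly for $x/t\in I$,*

$$u_s=\sum_{\nu_j\in I}Q_{a_j,-k_j}(x-X_j)+o(1) . \tag{21}$$

*If $k_j>2k_{j-1}$ and $r(k_j/2)<0$, the $j$-th term is to be replaced by $\tilde Q_{a_j,-k_j}$, and an arbitrarily small fixed neighborhood of $X_j$ is excluded.*

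*Proof.* The directions $c=4k_j^2$ are covered by Lemma 1*(b)*. In gap $m$, choose $\eta$ slightly above $s$, and put

$$\Phi_0=\min\{\Phi(\kappa_*),\Phi(-k_{m+1})\}>0 .$$

For $m=N$, the second entry and the term $Z$ below are absent. Every $k_j$ with $\eta<k_j\le k_m$ has $\Phi(k_j)\ge\Phi(\kappa_*)$. Also, $\Phi(\eta)$ is as close as we please to $\Phi(s)\ge\Phi(\kappa_*)$. Hence $\rho^2=O(e^{-12t\Phi_0})$, and Lemma 1*(a)* gives

$$u=H+Z\,(1+o(1))+O(e^{-12t\Phi_0}),\qquad Z=8k_{m+1}^2g_{m+1} . \tag{22}$$

The difference $\Phi(\kappa_*)-\Phi(-k_{m+1})$ increases strictly with $s$. It equals

$$(\kappa_*+k_{m+1})\left(3s^2-\kappa_*^2+\kappa_*k_{m+1}-k_{m+1}^2\right) .$$

At $12s^2=\nu_{m+1}$ one has $\kappa_*=a_{m+1}$, so that the difference vanishes there.

For $c<\nu_{m+1}$, Eq. (13) applies because $c$ is not exceptional. Then $H$ dominates, and $u(x+y)/H(x)\to e^{-2\kappa_*y}$. Thus $V\to4\kappa_*^2=\max(4k_m^2,c/3)$ and $u_s\to0$.

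For $c>\nu_{m+1}$, $Z$ dominates. Thus $V\to4k_{m+1}^2$ and $u_s\to0$.

It remains to treat $c=\nu_j$, with $j=m+1$. Eqs. (13) and (22) give

$$u(x+y)=H(x)\left(e^{-2a_jy}+o(1)\right)+Z(x)\left(e^{2k_jy}+o(1)\right) . \tag{23}$$

We claim that $|H|/Z\to1$ at $x=X_j$. Here $Z=8k_j^2\gamma_j^{-1}e^{-\theta(k_j)}$. For $k_j\le2k_{j-1}$, the claim follows from Eq. (14) or Eq. (16), since $g_{j-1}=\gamma_{j-1}e^{\theta(k_{j-1})}$.

For $k_j>2k_{j-1}$, we have $s=k_j/2$ and $\sigma-s=O(t^{-1}\ln t)$. Hence $\theta(s)-\theta(\sigma)=8t(s-\sigma)^2(s+2\sigma)\to0$. Eq. (15) now yields

$$\frac HZ\sim\frac{\gamma_j\,r(k_j/2)\,B(k_j/2)}{16\sqrt{3\pi k_j^3\,t}}\;e^{9k_j^3t-3k_jx},$$

and the claim follows from Eq. (19).

By Eq. (13), $\partial_x\ln|H/Z|\to-2(a_j+k_j)$ along every sequence with $x/t\to\nu_j$. This limit therefore holds uniformly on the segment between $x$ and $X_j$. If $|x-X_j|\to\infty$, one term in Eq. (23) dominates, and $u_s\to0$. If $x-X_j$ is bounded, Eq. (23) gives $Q_{a_j,-k_j}$ for $H>0$ and $\tilde Q_{a_j,-k_j}$ for $H<0$. ∎

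For $\beta=\infty$, which includes all compactly supported data, Theorem 2 covers every positive speed that is not exceptional. The soliton created by the radiation has the profile $\frac94k_j^3\,\mathrm{sech}^2(3k_jy/2)$, or its singular counterpart. It trails the line $x=3k_j^2t$ by $(6k_j)^{-1}\ln t+O(1)$. As $k_0=0$, such a soliton follows the slowest KdV soliton whenever $r(k_1/2)\ne0$, even if $N=1$.

The limit in Eq. (20) is a nondecreasing function of $c$. It has none of the downward steps that the solitons $Q_{k_m,k_1}$ produce in Theorem 1. Now cut off a multiple-soliton profile smoothly, far to the right. This changes it arbitrarily little in any Schwartz seminorm, but makes $\beta$ infinite, which proves point *(iii)*.

As an example, take the spectrum $(k_1,k_2,k_3)=(1,3,5)$. The exact three-soliton solution generates the wave numbers $4,2,6,4$. Nondegenerate compactly supported data with the same spectrum generate $\frac32,\frac92,8$.

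The solitons with sum wave numbers need much less decay than Theorem 2 assumes.

**Theorem 3.** *Let $k_j<2k_{j-1}$, and put $d=k_j-k_{j-1}$. If $u_0$ has rate $\beta>d$, then*

$$u_s(X_j+y,t)\to Q_{k_{j-1},-k_j}(y)$$

*locally uniformly in real $y$, with $X_j$ given by Eq. (18). For every $0<\beta<d$ there are data of rate $\beta$, with the same two consecutive wave numbers, for which $u_s\to0$ whenever $x/t\to\nu_j$.*

*Proof.* For $12s^2=\nu_j$, we have $\Phi(-k_j)=\Phi(k_{j-1})$ and

$$\Phi(\kappa)-\Phi(k_{j-1})=(k_{j-1}-\kappa)(\kappa-d)(\kappa+k_j) .$$

This is positive for $d<\kappa<k_{j-1}$. Apply Lemma 1*(a)* in gap $j-1$, with $d<\eta<\min(\beta,k_{j-1})$. The integral, the remainder and all other discrete terms are exponentially small compared with $g_{j-1}$ and $g_j$. At $X_j$ one has $k_{j-1}^2g_{j-1}=k_j^2g_j$, and Eq. (3) applies.

For the second statement, take a three-soliton solution with wave numbers $\beta,k_{j-1},k_j$. By Theorem 1, the gap between the two faster solitons contains two generated solitons. One is slower than $\nu_j$ and the other is faster. ∎

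We turn to the obstacle. For any $\beta>0$, Lemma 1 shows that $uR_{21}$ is exponentially small in every closed sector with $0<x/t<\infty$. Along the KdV solitons the exponent can be computed.

**Theorem 4.** *Let $D_j(t)$ be the maximum of $|uR_{21}|$ on $|x-x_j|\le1$. Then $t^{-1}\ln D_j\to-8\Gamma_j$ as $t\to\infty$ in each of the following cases.*

*(a) For an exact $N$-soliton solution, $N\ge2$, with*

$$\Gamma_j=\min_{l\ne j}\,k_l\,|k_l^2-k_j^2| .$$

*(b) For data of rate $\beta>k_j/\sqrt3$, with $b_j=\max(k_{j-1},k_j/\sqrt3)$ and*

$$\Gamma_j=\min\left\{b_j(k_j^2-b_j^2),\;k_{j+1}(k_{j+1}^2-k_j^2)\right\},$$

*provided that $r(b_j)\neq0$ if $b_j>k_{j-1}$.*

*Proof.* Use Eq. (11) with $m=j$ and $s=k_j/\sqrt3$. The operator $(\partial_x+2k_j)^2$ removes $g_j$ from $W$, multiplies every other $g_l$ by a positive constant, and multiplies $h$ by $4(\kappa-k_j)^2$. In case *(b)*, the proof of Lemma 2 therefore applies to $(\partial_x+2k_j)^2H$, with $k_{j-1}$ in place of $k_m$. Choosing $\eta$ slightly above $s$ makes $\rho^2=O(e^{-12t\Gamma_j})$. In case *(a)* this bound is immediate.

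In both cases we obtain, with $y=x-x_j$,

$$uR_{21}=\sum_\kappa C_\kappa(t)\left[U_j\,\partial_y\big(U_je^{-2\kappa y}\big)+o(1)\right]+O(e^{-12t\Gamma_j}),\qquad |C_\kappa|=e^{-8t\Phi(\kappa)+o(t)} .$$

In case *(a)*, $\kappa$ runs over the $\kappa_l$ with $l\ne j$. In case *(b)*, it takes the value $b_j$ and, if $j<N$, the value $-k_{j+1}$. The smallest $\Phi(\kappa)$ is $\Gamma_j$.

The functions $\partial_y(U_je^{-2\kappa y})$ are linearly independent. A relation among them would make a combination of the $e^{-2\kappa y}$ a constant multiple of $\cosh^2k_jy$, whereas no $\kappa$ equals $0$ or $\pm k_j$. Hence $D_j$ is comparable to $\max|C_\kappa|$. ∎

The obstacle vanishes identically on an exact single soliton. On a single soliton that emerges from compactly supported data with $r(k_1/\sqrt3)\neq0$, it decays with the exponent $16k_1^3/3\sqrt3$, which is independent of the other details of the data.

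The results have a simple common description. Inside the gaps, the limit of $p=-u_x/u$ is a self-similar weak solution of $p_t+(p^3)_x=0$, and $V\to p^2$. The generated solitons are its shocks, and the ramps $V=x/3t$ in Eq. (20) are its rarefaction waves. A shock with a difference wave number needs the state $p=2k_1$ on its right. An exact multiple-soliton solution supplies this state through its infinitely long initial tail, and rapidly decaying data do not.

As in [4], the generated wave and the obstacle have been evaluated on solutions of the unperturbed equation. In the presence of radiation, the results do not cover $x/t\le0$ or the exceptional speeds.
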